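\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\conj}{\mathbf{conj}}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Out}{Out}

\title{A short construction of Manhattan geodesics for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantrell and Reyes proved that Manhattan curves define an outer automorphism invariant bicombing, by bi-infinite geodesics, of the space of metric structures on a non-elementary hyperbolic group. We give a short proof of this theorem and of their theorem on optimal quasi-isometry constants. The geodesics are written down directly in arc length, and the two estimates that are needed come from a single ping-pong lemma. No ergodic theory, regularity of Manhattan curves or uniform growth theorem is used.
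\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\G$ is a non-elementary hyperbolic group with identity $o$. A pseudo metric on $\G$ belongs to $\calD_\G$ if it is left-invariant, hyperbolic, and quasi-isometric to a word metric through the identity map. For $d,d_*\in\calD_\G$, the \emph{stable translation length} and the \emph{dilation} are
\[
\ell_d[x]=\lim_{k\to\infty}\frac{d(o,x^k)}{k}
\qquad\text{and}\qquad
\Dil(d_*,d)=\sup_{[x]\in\conj'}\frac{\ell_{d_*}[x]}{\ell_d[x]},
\]
where $\conj'$ consists of the conjugacy classes of infinite order elements. To the pair $d,d_*$ we attach two numbers and two functions:
\begin{equation}\label{eq.data}
m=\Dil(d,d_*)^{-1},\qquad M=\Dil(d_*,d),\qquad f_+=d_*-md,\qquad f_-=Md-d_*.
\end{equation}
Thus $m$ and $M$ are the infimum and supremum of $\ell_{d_*}/\ell_d$ on $\conj'$, and $0<m\le M<\infty$.

This note gives simpler proofs of the main results of Cantrell and Reyes \cite{CR} on such pairs. The first compares their Gromov products.

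\begin{theorem}[{\cite[Thm.~1.1]{CR}}]\label{thm.dil}
Given $d,d_*\in\calD_\G$, there is $C\ge0$ such that
\[
m\,(x|y)_{o,d}-C\le (x|y)_{o,d_*}\le M\,(x|y)_{o,d}+C\qquad\text{for all }x,y\in\G.
\]
\end{theorem}

We also prove the version for asymmetric and non-proper distances, as Theorem \ref{thm.general}.

\subsection{Geodesics between metric structures}
Two pseudo metrics $d,d_*$ are \emph{roughly similar} if $d_*-cd$ is bounded for some $c>0$. The classes $[d]$ of elements of $\calD_\G$ form the space $\scrD_\G$ of \emph{metric structures} \cite{Fur,OR}, with distance
\[
\Delta([d],[d_*])=\log\bigl(\Dil(d,d_*)\Dil(d_*,d)\bigr)=\log(M/m).
\]
The \emph{Manhattan curve} \cite{Bur,CT} of $d,d_*$ is the function
\[
\theta(t)=\inf\Bigl\{b\in\R:\sum_{x\in\G}e^{-td_*(o,x)-bd(o,x)}<\infty\Bigr\}.
\]
In particular $\theta(0)$ is the exponential growth rate $h(d)\in(0,\infty)$. The next statement is the main theorem of \cite{CR}, together with the description of its geodesics by $\theta$.

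\begin{theorem}[{cf.~\cite[Thm.~1.2, Props.~4.1 and 4.8]{CR}}]\label{thm.main}
Let $d,d_*\in\calD_\G$ with $[d]\ne[d_*]$.
\begin{enumerate}
\item For each $s\in\R$, the function $e^sf_++f_-$ is at bounded distance from an element of $\calD_\G$. The resulting classes $\sigma_s\in\scrD_\G$ satisfy
\[
\sigma_0=[d],\qquad \sigma_{\log(M/m)}=[d_*],\qquad \Delta(\sigma_r,\sigma_s)=|r-s|\quad\text{for all }r,s\in\R.
\]
\item For each $t\in\R$, the function $td_*+\theta(t)d$ is at bounded distance from some $d_t\in\calD_\G$ with $h(d_t)=1$. Its class $\rho_t=[d_t]$ equals $\sigma_{s(t)}$, where
\[
s(t)=\log\frac{\theta(t)+Mt}{\theta(t)+mt}
\]
is an increasing homeomorphism of $\R$ with $s(0)=0$ and $s(h(d_*))=\log(M/m)$.
\end{enumerate}
Consequently $t\mapsto\rho_t$ is continuous and injective, and
\begin{itemize}
\item[$i)$] $\rho_0=[d]$ and $\rho_{h(d_*)}=[d_*]$;
\item[$ii)$] $\Delta(\rho_r,\rho_t)=\Delta(\rho_r,\rho_s)+\Delta(\rho_s,\rho_t)$ whenever $r<s<t$;
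\item[$iii)$] the distance from $\rho_t$ to any fixed point tends to infinity as $t\to\pm\infty$.
\end{itemize}
\end{theorem}

The formula in (1) also shows that these geodesics form a continuous, consistent and $\Out(\G)$-invariant bicombing; see Theorem \ref{thm.bicombing}.

\subsection{Comparison with earlier proofs}
The construction in \cite{CR} starts from $\theta$. To show that $d_t\in\calD_\G$, it combines a limiting argument with the uniform growth theorem of Arzhantseva and Lysenok \cite{AL}. Distances are then found by a case analysis and a reparametrization lemma. These steps use three results of Cantrell and Tanaka \cite{CT}: the $C^1$ regularity of $\theta$, its asymptotic slopes, and its description by conjugacy classes. Cantrell, Reyes and Sert \cite{CRS} extend this approach to several metrics at once. Cantrell, Carrasco, Corso and Rodr\'iguez-Hertz \cite{CCCR} obtain the geodesics from pressure functions, by way of a symbolic coding.

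We reverse the order, and construct the geodesic before looking at $\theta$. Two estimates are needed. First, $f_\pm$ are bounded below, which leads to Theorem \ref{thm.dil} and Theorem \ref{thm.main}(1). Second, the numerator and denominator in $s(t)$ are positive, which leads to Theorem \ref{thm.main}(2). Both come from Lemma \ref{lem.pingpong}, and the only outside input is the basic hyperbolic geometry recalled in Section \ref{sec.prelim}. The existence of a path satisfying $i)$--$iii)$, which is the literal statement of \cite[Thm.~1.2]{CR}, needs only the first estimate: it follows from (1) by rescaling the parameter.

Several of the ideas are borrowed. The distance $\Delta$ has the form of Hilbert's projective metric, for which straight lines are classically known to be geodesics \cite{Bir,Nus}. The functions $f_\pm$ appear in \cite[Sec.~5]{CR} as the ends of a Manhattan geodesic. Adding a constant to restore the triangle inequality, and proving hyperbolicity with quasi-centers, are also devices from \cite{CR}; see \cite{RW} as well. Working in a vector space of almost additive functions follows \cite{CRS}.

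Multiplying by a bounded element to make displacement close to translation length goes back to Abels, Margulis and Soifer \cite{AMS}. This is done in \cite{CR} with the estimates of \cite{DGLM}. Wan, Xu and Yang \cite{WXY} use Yang's extension lemma instead, and obtain optimal constants for actions with contracting elements. We argue by compactness, as in the theory of convergence groups \cite{Tuk,BCZZ}. Free semigroups generated by translates of a given set appear in \cite{Yang,Ske} and in the work of He, Jiao and Xu with Yang \cite{HJX}. Lemma \ref{lem.pingpong} is a qualitative relative of those constructions, and is short because we are free to pass to subsequences.

\medskip
Section \ref{sec.prelim} fixes notation and background. Section \ref{sec.constants} contains the ping-pong lemma and the proof of Theorem \ref{thm.dil}. Theorem \ref{thm.main} and the properties of the bicombing are proved in Section \ref{sec.geodesics}. We do not revisit the results of \cite{CR} on the Manhattan boundary or on geodesic currents.

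\section{Preliminaries}\label{sec.prelim}

\subsection{Hyperbolic groups}
The \emph{Gromov product} of a function $f:\G\times\G\to\R$ is
\[
(x|y)_{w,f}=\tfrac12\bigl(f(x,w)+f(w,y)-f(x,y)\bigr).
\]
It is linear in $f$. We call $f$ \emph{hyperbolic} if $\min\{(x|z)_{w,f},(z|y)_{w,f}\}-(x|y)_{w,f}$ is bounded above on $\G^4$. Adding a bounded function to $f$ does not affect this property.

Fix a finite symmetric generating set $S$ with word metric $d_S$. We write $|x|=d_S(o,x)$, $(x|y)_w=(x|y)_{w,d_S}$ and $(x|y)=(x|y)_o$, and we let $[x,y]$ be the vertex set of a geodesic from $x$ to $y$ in the Cayley graph. The following facts are standard; see \cite[Chs.~III.H, III.$\Gamma$]{BH} and \cite[Chs.~7, 8]{GH}.
\begin{itemize}
\item[(H1)] There is $\delta\ge0$ such that each side of a geodesic triangle lies in the $\delta$-neighborhood of the union of the other two sides, and has a vertex within $\delta$ of both.
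\item[(H2)] The set $\conj'$ is non-empty and $\ell_{d_S}$ is positive on it.
\item[(H3)] The space $X=\G\cup\partial\G$ is compact and metrizable, and $\G$ is open, dense and discrete in it. Left multiplication extends to an action on $X$ by homeomorphisms, and all orbits in $\partial\G$ are infinite. If $y_n,z_n\in\G$ satisfy $y_n\to\xi$ and $(y_n|z_n)\to\infty$, then $z_n\to\xi$.
\end{itemize}

By (H3), if $K,K'\subset X$ are disjoint compact sets, then
\begin{equation}\label{eq.disjoint}
(y|z)\text{ is bounded for }y\in K\cap\G\text{ and }z\in K'\cap\G.
\end{equation}
This gives the well-known convergence property \cite{Tuk}.

\begin{lemma}\label{lem.conv}
Let $x_n\in\G$ satisfy $x_n\to\xi\in\partial\G$ and $x_n^{-1}\to\eta$, and let $K\subset X\setminus\{\eta\}$ be compact. Then every neighborhood of $\xi$ contains $x_nK$ for all large $n$.
\end{lemma}

\begin{proof}
Enlarge $K$ to the closure of an open set, still missing $\eta$, so that $K\cap\G$ is dense in $K$. By \eqref{eq.disjoint}, $(x_n|x_ny)=|x_n|-(x_n^{-1}|y)$ tends to infinity uniformly in $y\in K\cap\G$. So each closed neighborhood of $\xi$ eventually contains $x_n(K\cap\G)$, and hence its closure $x_nK$.
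\end{proof}

\subsection{Distance-like functions and their span}
As in \cite{CR}, a \emph{hyperbolic distance-like function} is a left-invariant function $\psi:\G\times\G\to[0,\infty)$ that vanishes on the diagonal, satisfies the triangle inequality, and has the following property: for each $R$, the product $(x|y)_{w,\psi}$ is bounded on the triples with $(x|y)_w\le R$. Neither symmetry nor properness is assumed. (In \cite{CR} the last property is imposed relative to every element of $\calD_\G$; we need it only for $d_S$.)

Every $d\in\calD_\G$ is such a function. Indeed, after identifying points at distance zero, $(\G,d)$ embeds isometrically in a geodesic hyperbolic space $Y$, as does any hyperbolic metric space \cite[Thm.~4.1]{BS}. The sets $[x,y]$ become uniform quasi-geodesics in $Y$. By the Morse lemma \cite[Thm.~III.H.1.7]{BH}, they are uniformly close to geodesics of $Y$ with the same endpoints. A bound on $(x|y)_w$ bounds the distance from $w$ to $[x,y]$, hence to such a geodesic, and so it bounds $(x|y)_{w,d}$.

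Let $\calV$ be the real vector space spanned by the hyperbolic distance-like functions. For $f\in\calV$ we write $f(x)=f(o,x)$, so that $f(x,y)=f(x^{-1}y)$. Each $f\in\calV$ has the following properties.
\begin{itemize}
\item[(V1)] The limit $\ell_f[x]=\lim_k f(x^k)/k$ exists. It is linear in $f$ and is zero for torsion $x$.
\item[(V2)] There is $L$ such that $|f(xu)-f(x)|\le L|u|$ for all $x,u$. In particular $|f|\le Ld_S$.
\item[(V3)] For each $R$, the quantity $|(x|y)_{w,f}|$ is bounded on the triples with $(x|y)_w\le R$. In other words, $|f(xy)-f(x)-f(y)|$ is bounded on the pairs with $(x^{-1}|y)\le R$.
\end{itemize}
For a hyperbolic distance-like function, (V1) and (V2) follow from subadditivity and (V3) holds by definition. All three properties pass to linear combinations.

\section{Dilations as optimal constants}\label{sec.constants}

\subsection{A ping-pong lemma}

\begin{lemma}\label{lem.pingpong}
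Every sequence of distinct elements of $\G$ has a subsequence $(x_n)$ for which there are $u\in\G$ and $R\ge0$ such that the elements $g_n=x_nu$ satisfy:
\begin{enumerate}
\item[(a)] $(g_n^{-1}|g_n^k)\le R$ for all $n,k\ge1$; and,
\item[(b)] for each $k\geq 1$, distinct tuples $(n_1,\dots,n_k)$ give distinct products $g_{n_1}\cdots g_{n_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence with $x_n\to\xi$ and $x_n^{-1}\to\eta$, where $\xi,\eta\in\partial\G$. The orbit of $\xi$ is infinite, so there are $u_1,u_2\in\G$ and a compact neighborhood $K\subset X$ of $\xi$ such that $u_1K$, $u_2K$ and $\{\eta\}$ are pairwise disjoint. For each $n$, one of the two disjoint sets $x_nu_1K$, $x_nu_2K$ misses $\xi$. After passing to a subsequence, we get $u\in\{u_1,u_2\}$ such that $g_n=x_nu$ satisfies $\xi\notin g_nK$ for all $n$.

By Lemma \ref{lem.conv} applied to $uK\cup\{u\}$, the sets $g_nK$ and the points $g_n$ converge to $\xi$. Since $g_nK$ is closed and misses $\xi$, it is disjoint from $g_jK$ for all large $j$. Also $g_n^{-1}\to u^{-1}\eta\notin K$. Passing to a last subsequence, we may therefore assume that
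\begin{itemize}
\item the sets $g_nK$ are pairwise disjoint subsets of $K$; and,
\item all $g_n$ lie in $K$, and all $g_n^{-1}$ lie in one compact set disjoint from $K$.
\end{itemize}
Then $g_n^k\in K$ for all $k\ge1$, and \eqref{eq.disjoint} gives (a). For (b), cancel the longest common initial segment of the two tuples. The remaining products map $K$ into $g_iK$ and $g_jK$ for some $i\ne j$, so they are different.
\end{proof}

\subsection{Functions with non-negative translation length}

\begin{proposition}\label{prop.positive}
If $f\in\calV$ and $\ell_f\ge0$, then $f$ is bounded below.
\end{proposition}

\begin{proof}
Otherwise there are distinct elements $x_n$ with $f(x_n)\to-\infty$. Apply Lemma \ref{lem.pingpong} to them. By (a) and (V3), there is $C$ such that $f(g_n^{k+1})\le f(g_n)+f(g_n^k)+C$ for all $n,k\ge1$. Induction on $k$ and (V2) give
\[
0\le\ell_f[g_n]\le f(g_n)+C\le f(x_n)+L|u|+C,
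\]
which is false for large $n$.
\end{proof}

Taking $f=\Dil(\psi_*,\psi)\psi-\psi_*$ proves the following.

\begin{theorem}[{\cite[Thm.~3.8]{CR}}]\label{thm.general}
Let $\psi,\psi_*$ be hyperbolic distance-like functions for which $\Dil(\psi_*,\psi):=\inf\{c>0:\ell_{\psi_*}\le c\,\ell_\psi\}$ is finite. Then $\psi_*\le\Dil(\psi_*,\psi)\psi+C$ for some constant $C\geq 0$. \qed
\end{theorem}

For symmetric functions, the lower bound extends to Gromov products.

\begin{proposition}\label{prop.metric}
Let $f\in\calV$ be symmetric with $\ell_f\ge0$.
\begin{enumerate}
\item There is $C\ge0$ such that $(x|y)_{w,f}\ge-C$ for all $x,y,w\in\G$.
\item The function $\wh f$, equal to $f+2C$ off the diagonal and to $0$ on it, is a left-invariant hyperbolic pseudo metric.
\item If $\ell_f\ge c\,\ell_d$ for some $c>0$ and $d\in\calD_\G$, then $\wh f\in\calD_\G$.
\end{enumerate}
\end{proposition}

In case (3) we write $[f]$ for the metric structure $[\wh f\,]$.

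\begin{proof}
The terms $O(1)$ below are bounded independently of the points involved. Since $f$ is symmetric, expanding the products gives, for all $x,y,w,p\in\G$,
\begin{equation}\label{eq.identity}
(x|y)_{w,f}=f(w,p)+(x|y)_{p,f}-(x|w)_{p,f}-(w|y)_{p,f}.
\end{equation}
Use (H1) to choose $p\in[x,y]$ within $\delta$ of both $[x,w]$ and $[w,y]$. Then $(x|y)_p$, $(x|w)_p$ and $(w|y)_p$ are at most $\delta$, so (V3) gives
\begin{equation}\label{eq.center}
(x|y)_{w,f}=f(w,p)+O(1).
\end{equation}
Now (1) follows from Proposition \ref{prop.positive}.

By (1) we have $f(w,x)=(x|x)_{w,f}\ge-C$ and $f(x,y)\le f(x,w)+f(w,y)+2C$. Hence $\wh f$ is a left-invariant pseudo metric. To check hyperbolicity, keep $x,y,w,p$ as in \eqref{eq.center} and let $z\in\G$. By (H1), $p$ is within $\delta$ of a vertex $q\in[x,z]\cup[z,y]$, and by symmetry we may assume $q\in[x,z]$. Apply \eqref{eq.identity} to $x,z,w,q$. The product $(x|z)_{q,f}$ is bounded by (V3), and the two subtracted products are at least $-C$. Using (V2) and \eqref{eq.center}, we get
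\[
(x|z)_{w,f}\le f(w,q)+O(1)=f(w,p)+O(1)=(x|y)_{w,f}+O(1).
\]
This proves (2).

In case (3), Proposition \ref{prop.positive} for $f-cd$ and (V2) give $cd-O(1)\le f\le Ld_S$. So $\wh f$ is quasi-isometric to $d_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dil}]
The functions $f_\pm$ of \eqref{eq.data} are symmetric elements of $\calV$ with $\ell_{f_\pm}\ge0$. The two inequalities are Proposition \ref{prop.metric}(1) for $f_+$ and for $f_-$.
\end{proof}

\section{Geodesics and the Manhattan curve}\label{sec.geodesics}

Fix $d,d_*\in\calD_\G$ with $[d]\ne[d_*]$, and keep the notation \eqref{eq.data}. We have $m<M$: otherwise $f_+$ and $f_-=-f_+$ would both be bounded below, and $d_*-md$ would be bounded.

\subsection{The arc-length formula}

\begin{proof}[Proof of Theorem \ref{thm.main}(1)]
Put $F_s=e^sf_++f_-$. The function $\lambda=\ell_{d_*}/\ell_d$ on $\conj'$ has infimum $m$ and supremum $M$, and
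\begin{equation}\label{eq.length}
\ell_{F_s}/\ell_d=e^s(\lambda-m)+(M-\lambda)\ge\min\{e^s,1\}(M-m)>0.
\end{equation}
So $\sigma_s=[F_s]\in\scrD_\G$ is defined, by Proposition \ref{prop.metric}. Also
\[
F_0=(M-m)d\qquad\text{and}\qquad F_{\log(M/m)}=(M/m-1)d_*.
\]
For $r<s$, the ratio
\[
\frac{\ell_{F_s}}{\ell_{F_r}}=\frac{e^s(\lambda-m)+(M-\lambda)}{e^r(\lambda-m)+(M-\lambda)}
\]
lies between $1$ and $e^{s-r}$. It tends to $1$ as $\lambda\to m$ and to $e^{s-r}$ as $\lambda\to M$. Thus
\begin{equation}\label{eq.extremes}
\inf\,\ell_{F_s}/\ell_{F_r}=1\qquad\text{and}\qquad\sup\,\ell_{F_s}/\ell_{F_r}=e^{s-r},
\end{equation}
and $\Delta(\sigma_r,\sigma_s)=s-r$.
\end{proof}

\subsection{The Manhattan parametrization}
For $f\in\calV$, let
\[
\omega(f)=\inf\Bigl\{b\in\R:\sum_{x\in\G}e^{-f(x)-bd(x)}<\infty\Bigr\}.
\]
This number is finite, because $\omega(0)=h(d)$ is finite and $|f|\le L'd+L'$ for some $L'$. Clearly $\omega(f')\le\omega(f)$ whenever $f'-f$ is bounded below. Our second use of the ping-pong lemma is the following.

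\begin{lemma}\label{lem.growth}
If $f\in\calV$ is symmetric and $\inf_{\conj'}\ell_f/\ell_d=0$, then $\omega(f)>0$.
\end{lemma}

\begin{proof}
We first show that $f$ is bounded above on an infinite subset of $\G$. By (V3), there is $C$ such that $f(xy)\ge f(x)+f(y)-C$ whenever $|xy|=|x|+|y|$. If $f(y)\to\infty$ as $|y|\to\infty$, choose $j\ge1$ with $f(y)\ge C+1$ whenever $|y|=j$. Cutting a geodesic word into blocks of length $j$ and one shorter block gives $f(x)\ge|x|/j-O(1)$. Hence $\ell_f\ge\ell_{d_S}/j$, contrary to the hypothesis.

Apply Lemma \ref{lem.pingpong} to a sequence of distinct elements on which $f$ is bounded above, and let $\wh f\ge f$ be the pseudo metric from Proposition \ref{prop.metric}. By (V2), there is $B$ with $\wh f(g_n)\le B$ for all $n$. Choose an integer $N>e^{B+1}$, and then $\ep>0$ so small that $\ep d(g_n)\le1$ for $1\le n\le N$. By the triangle inequality, $\wh f+\ep d$ is at most $k(B+1)$ on any product of $k$ factors from $g_1,\dots,g_N$. These $N^k$ products are distinct by (b), so
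\[
\sum_{x\in\G}e^{-f(x)-\ep d(x)}\ge\bigl(Ne^{-(B+1)}\bigr)^k\qquad\text{for all }k\ge1.
\]
The series therefore diverges, and $\omega(f)\ge\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(2)]
Since $td_*+bd=-tf_-+(b+Mt)d=tf_++(b+mt)d$, we have
\[
\alpha(t):=\theta(t)+Mt=\omega(-tf_-)\qquad\text{and}\qquad\beta(t):=\theta(t)+mt=\omega(tf_+).
\]
The functions $f_\pm$ are bounded below, so $\alpha$ is non-decreasing and $\beta$ is non-increasing. As
\begin{equation}\label{eq.difference}
\alpha(t)-\beta(t)=(M-m)t,
\end{equation}
both are Lipschitz. Lemma \ref{lem.growth} gives $\beta(t)>0$ for $t\ge0$ and $\alpha(t)>0$ for $t\le0$. By \eqref{eq.difference}, $\alpha$ and $\beta$ are then positive on all of $\R$. Thus $s(t)=\log(\alpha(t)/\beta(t))$ is defined and continuous, and
\[
(M-m)\bigl(td_*+\theta(t)d\bigr)=\alpha(t)f_++\beta(t)f_-=\beta(t)F_{s(t)}.
\]
Part (1) now provides $d_t\in\calD_\G$ with $[d_t]=\sigma_{s(t)}$.

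By \eqref{eq.difference}, $\alpha$ and $\beta$ cannot both be constant on an interval, so $s(t)$ is strictly increasing. Moreover $\alpha(0)=\beta(0)=h(d)$, so $s(0)=0$ and $\min\{\alpha,\beta\}\le h(d)$ everywhere. It follows that
\[
e^{|s(t)|}=1+\frac{(M-m)|t|}{\min\{\alpha(t),\beta(t)\}}\ge1+\frac{(M-m)|t|}{h(d)},
\]
and $t\mapsto s(t)$ is a homeomorphism of $\R$.

It remains to check the normalizations. For $d'\in\calD_\G$, the equality $\omega(d')=0$ says that $\sum_xe^{-d'(x)-\ep d(x)}$ converges for all $\ep>0$ and diverges for all $\ep<0$. Since $d'$ and $d$ are quasi-isometric, we may replace $\ep d$ by $\ep d'$ in this statement. Hence $\omega(d')=0$ if and only if $h(d')=1$. Taking $d'=d_t$ gives $h(d_t)=1$. Taking $d'=h(d_*)d_*$ gives $\theta(h(d_*))=0$, and so $s(h(d_*))=\log(M/m)$.

The final assertions of the theorem follow, since $\Delta(\rho_r,\rho_t)=|s(r)-s(t)|$.
\end{proof}

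\begin{remark}
The error terms of \cite[Prop.~4.1]{CR} can also be read off. The function $\theta(t)=\beta(t)-mt$ is strictly decreasing and vanishes at $h(d_*)$, so we may choose
\[
d_t=\begin{cases}
\alpha(t)d+|t|\wh f_- & \text{if }t<0,\\
td_*+\theta(t)d & \text{if }0\le t\le h(d_*),\\
m^{-1}\bigl(\beta(t)d_*+|\theta(t)|\wh f_+\bigr) & \text{if }t>h(d_*).
\end{cases}
\]
These are non-negative combinations of pseudo metrics. They differ from $td_*+\theta(t)d$ by at most $C|t|$, $0$ and $C|\theta(t)|$ respectively, with $C$ independent of $t$.
\end{remark}

\subsection{Properties of the bicombing}
Let $\rho=[d]$ and $\rho_*=[d_*]$. Replacing $d,d_*$ by $cd+O(1)$, $c_*d_*+O(1)$ replaces $f_\pm$ by $c_*f_\pm+O(1)$. So $\sigma_s$ depends only on $\rho,\rho_*$ and $s$, and we denote it by $\sigma_s^{\rho_*/\rho}$. By Theorem \ref{thm.main}, this is the arc-length parametrization of $t\mapsto\rho_t$, which is called the \emph{Manhattan geodesic} in \cite{CR}.

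\begin{theorem}[{\cite[Thm.~4.16]{CR}}]\label{thm.bicombing}
Let $\rho\ne\rho_*$ be points of $\scrD_\G$, and write $\sigma=\sigma^{\rho_*/\rho}$.
\begin{enumerate}
\item If $\phi\in\Out(\G)$, then $\sigma^{\phi(\rho_*)/\phi(\rho)}=\phi\circ\sigma$.
\item If $r<s$, then $\sigma_t^{\sigma_s/\sigma_r}=\sigma_{r+t}$ and $\sigma_t^{\sigma_r/\sigma_s}=\sigma_{s-t}$ for all $t\in\R$.
\item If $\rho^n\to\rho$ and $\rho^n_*\to\rho_*$, then $\sigma^{\rho^n_*/\rho^n}\to\sigma$ uniformly on compact subsets of $\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) An automorphism acts linearly on functions on $\G\times\G$. It permutes $\conj'$, so it does not change $m$ or $M$.

(2) We use \eqref{eq.extremes}. For the pair $(F_r,F_s)$ in place of $(d,d_*)$, the two functions in \eqref{eq.data} are
\[
F_s-F_r=(e^{s-r}-1)e^rf_+\qquad\text{and}\qquad e^{s-r}F_r-F_s=(e^{s-r}-1)f_-.
\]
So the geodesic of this pair is $t\mapsto[e^{t+r}f_++f_-]=\sigma_{r+t}$. For the pair $(F_s,F_r)$ they are
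\[
F_r-e^{r-s}F_s=(1-e^{r-s})f_-\qquad\text{and}\qquad F_s-F_r=(1-e^{r-s})e^sf_+,
\]
and the geodesic is $t\mapsto[e^tf_-+e^sf_+]=\sigma_{s-t}$.

(3) Scale representatives $d^n,d_*^n$ so that $\ell_{d^n}/\ell_d$ and $\ell_{d^n_*}/\ell_{d_*}$ have infimum $1$. By the definition of $\Delta$, both ratios tend to $1$ uniformly on $\conj'$. Let $\lambda_n,m_n,M_n,F^n_s$ be the objects attached to the pair $d^n,d^n_*$. Then $\lambda_n\to\lambda$ uniformly, so $m_n\to m$ and $M_n\to M$. By the lower bound in \eqref{eq.length},
\[
\frac{\ell_{F_s^n}}{\ell_{F_s}}=\frac{\ell_{d^n}}{\ell_d}\cdot\frac{e^s(\lambda_n-m_n)+(M_n-\lambda_n)}{e^s(\lambda-m)+(M-\lambda)}\longrightarrow1
\]
uniformly on $\conj'$ and for $s$ in any compact set. Hence $\Delta([F^n_s],[F_s])\to0$ uniformly for such $s$.
\end{proof}

\end{document}
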